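\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{sle}{Corollary}
\theoremstyle{definition}
\newtheorem{za}{Remark}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Belyi's theorem for Jacobians and for quotients of products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an open question whether every $n$-dimensional variety over $\Qb$ is birational to a finite unramified covering of the moduli space $M_{0,n+3}$. For $n=1$ this is Belyi's theorem. With the help of the Lyashko--Looijenga mapping, an affirmative answer is obtained for Jacobians of any dimension, for all abelian threefolds, and for quotients of products of curves by finite groups that may permute the factors. The class of varieties with this property is shown to be closed under symmetric powers.
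\end{abstract}

\section{Introduction}

Let
$$
M_n=M_{0,n+3}=\{(t_1,\ldots,t_n)\in(\Cb\smallsetminus\{0,1\})^n \mid t_i\neq t_j \text{ for } i\neq j\}.
$$
An irreducible complex variety of dimension $n$ is called a \emph{Belyi variety} if it is birational to a finite \'etale covering of $M_n$. Up to birational equivalence, such a variety is given by a finite set with a transitive action of $\pi_1(M_n)$, which for $n=1$ is a dessin d'enfant.

Every Belyi variety has a birational model over $\Qb$. Belyi \cite{Be} proved the converse for curves. The question whether moduli spaces of pointed curves play the same role in higher dimensions is in the spirit of Grothendieck's \emph{Esquisse} \cite{Gr}; it was discussed by Bogomolov and Husem\"oller \cite{BH} and by Braungardt \cite{Br}. We consider it in the strongest form, with $M_n$ as the only base allowed, and prove the following.

\begin{te}\label{main}
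The following are Belyi varieties:
\begin{enumerate}
\item[\rm(i)] the quotients $(C_1\times\dots\times C_n)/G$, where the $C_i$ are curves over $\Qb$ and $G$ is a finite group of automorphisms over $\Qb$ preserving the product decomposition up to the order of the factors;
\item[\rm(ii)] the abelian varieties isogenous to products of Jacobians of curves over $\Qb$, in particular, all abelian varieties over $\Qb$ of dimension at most three;
\item[\rm(iii)] the products and the symmetric powers of Belyi varieties.
\end{enumerate}
\end{te}

The question is not settled here in full. In particular, our argument does not apply to a general abelian fourfold or to a general K3 surface.

The closest earlier work known to us is \cite{Br}. It concerns dimension two and treats ruled, elliptic and abelian surfaces as coverings of two-dimensional moduli spaces. No novelty is claimed for these surfaces; elliptic ones are included below because their symmetric powers give further examples. Paranjape \cite{Pa} and Gonz\'alez-Diez \cite{GD} characterized varieties over $\Qb$ in other terms (rigid branch divisors and Lefschetz pencils, respectively), where the branch locus is not fixed in advance.

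The main step is to remove the symmetric group: a dense open subset of $M_n/S_n$ is itself a finite \'etale covering of $M_n$. The idea of replacing a finite set by the critical values of its polynomial comes from the first half of Belyi's proof. We apply it to all finite sets at once, and the theorem of Lyashko and Looijenga shows that no ramification appears.

Section \ref{cov} recalls the two theorems that we use. In Section \ref{conf} the covering of $M_n$ is constructed. In Section \ref{appl} it is applied to prove Theorem \ref{main} and its corollaries.

\section{Coverings and critical values}\label{cov}

\subsection{Coverings of open subsets}

Below, a \emph{covering} is a finite \'etale surjective morphism, open sets are Zariski open, and curves are smooth and projective. For irreducible varieties $X$, $Y$ we write $X\succ Y$ if a nonempty open subset of $X$ is a covering of the whole of $Y$. Thus $X\succ M_n$ implies that $X$ is a Belyi variety.

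\begin{lem}\label{trans}
\begin{enumerate}
\item[\rm(i)] If $X\succ Y$ and $Y\succ Z$, then $X\succ Z$.
\item[\rm(ii)] Let $p\colon V\to Y$ be a covering with $V$ irreducible, and let a finite group $G$ act on $V$ so that $p$ is invariant. Then $V/G\to Y$ is a covering.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $p\colon X'\to Y$ and $q\colon Y'\to Z$ be coverings, where $X'\subset X$ and $Y'\subset Y$ are open. Then $q\circ p\colon p^{-1}(Y')\to Z$ is a covering.

(ii) We may assume that the action is faithful. Then $G$ is a group of deck transformations of a connected covering. It acts freely, and the quotient is an intermediate covering.
\end{proof}

\subsection{The theorems of Belyi and of Lyashko--Looijenga}

\begin{pr}[see \cite{Be}]\label{belyi}
For any finite set $E\subset\Pb^1(\Qb)$ there is a nonconstant rational function $\beta$ over $\Qb$ such that $\beta(E)$ and all critical values of $\beta$ lie in $\{0,1,\infty\}$.\qed
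\end{pr}

For $m\geqslant2$, let $P_m\cong\Cb^{m-1}$ be the space of polynomials $z^m+a_2z^{m-2}+\dots+a_m$. For any polynomial $g$ of degree $m$, denote by $\Lambda(g)\in\Sym^{m-1}\Cb$ the collection of the values of $g$ at the roots of $g'$, counted with multiplicities.

\begin{pr}[see \cite{Lo} and {\cite[\S5.1]{LZ}}]\label{LL}
The morphism $\Lambda\colon P_m\to\Sym^{m-1}\Cb$ is finite of degree $m^{m-2}$. It is \'etale over the collections of $m-1$ distinct points.\qed
\end{pr}

\section{Configuration spaces}\label{conf}

\subsection{Partially ordered configurations}

Let $Y(m,r)$ be the space of tuples $(S;y_1,\ldots,y_r)$, where $S\subset\Cb\smallsetminus\{0,1\}$ is an unordered set of $m$ points and $y_1,\ldots,y_r$ are distinct points of $\Cb\smallsetminus(S\cup\{0,1\})$. It is the quotient of $M_{m+r}$ by the free action of $S_m$, so it is smooth and irreducible. We have
$$
Y(n,0)=M_n/S_n,\qquad Y(1,n-1)=M_n .
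$$
To a set $S$ we assign the polynomial
$$
f_S(z)=\prod_{s\in S}(1-z/s).
$$
This identifies such sets with the polynomials $f$ of degree $m$ that have simple roots and satisfy $f(0)=1$.

\subsection{Ordering one more point}

For $m\geqslant2$ put
$$
\Phi(S;y_1,\ldots,y_r)=\bigl(\Lambda(f_S);\,f_S(1),f_S(y_1),\ldots,f_S(y_r)\bigr).
$$
Let $U\subset Y(m,r)$ be the open set where the right-hand side belongs to $Y(m-1,r+1)$, that is, where the $m+r$ numbers listed are distinct and different from $0$ and $1$.

\begin{pr}\label{step}
The mapping $\Phi\colon U\to Y(m-1,r+1)$ is a covering of degree $m^{m+r-1}$.
\end{pr}

\begin{proof}
Let $\widetilde U$ be the space of tuples $(g,p,q_0,\ldots,q_r)\in P_m\times\Cb^{r+2}$ such that
$$
g(p)=1,\qquad \bigl(\Lambda(g);\,g(q_0),\ldots,g(q_r)\bigr)\in Y(m-1,r+1).
$$
The second formula defines a mapping $\widetilde\Phi\colon\widetilde U\to Y(m-1,r+1)$.

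A point of $\widetilde U$ over $(S';w_0,\ldots,w_r)$ is obtained in two steps. First, one chooses $g$ with $\Lambda(g)=S'$. By Proposition \ref{LL}, this choice gives a covering of degree $m^{m-2}$. Second, one chooses a root of each of the $r+2$ monic polynomials
$$
g-1,\quad g-w_0,\quad\ldots,\quad g-w_r .
$$
All their roots are simple, since none of $1,w_0,\ldots,w_r$ lies in $S'$. Hence $\widetilde\Phi$ is a covering of degree $m^{m-2}m^{r+2}=m^{m+r}$.

At every point of $\widetilde U$ we have $q_0\neq p$, because $g(q_0)\neq1$. Put
$$
f(z)=g\bigl(p+(q_0-p)z\bigr),\qquad y_i=\frac{q_i-p}{q_0-p},\quad i=1,\ldots,r .
$$
Then $f(0)=1$, $f(1)=g(q_0)$, $f(y_i)=g(q_i)$ and $\Lambda(f)=\Lambda(g)$. Since $0\notin\Lambda(f)$, the roots of $f$ are simple, so $f=f_S$ for their set $S$. The values of $f$ at $0,1,y_1,\ldots,y_r$ are distinct and nonzero. Therefore these points are distinct and lie outside $S$. We have obtained a mapping $\pi\colon\widetilde U\to U$ with $\widetilde\Phi=\Phi\circ\pi$. In particular, $U$ is nonempty.

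Conversely, take $(S;y_1,\ldots,y_r)\in U$ and write $f_S=cz^m+c'z^{m-1}+\dots$. A representation $f_S(z)=g(p+\alpha z)$ with $g\in P_m$ exists if and only if
$$
\alpha^m=c,\qquad p=\frac{\alpha c'}{mc},
$$
and then $g$ is unique. The corresponding point of $\widetilde U$ has $q_0=p+\alpha$ and $q_i=p+\alpha y_i$. So $\pi$ is the $m$-fold covering obtained by extracting the $m$-th root of the nowhere vanishing function $c$. Since both $\pi$ and $\Phi\circ\pi$ are coverings, $\Phi$ is a covering too, and its degree is $m^{m+r-1}$.
\end{proof}

\begin{te}\label{unord}
For every $n\geqslant1$ we have $M_n/S_n\succ M_n$. The corresponding covering can be chosen of degree $(n!)^{n-1}$.
\end{te}

\begin{proof}
By Proposition \ref{step},
$$
Y(n,0)\succ Y(n-1,1)\succ\dots\succ Y(1,n-1),
$$
and the coverings have degrees $n^{n-1},(n-1)^{n-1},\ldots,2^{n-1}$. It remains to compose them as in Lemma \ref{trans}(i).
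\end{proof}

\begin{sle}\label{crit}
Let $p\colon V\to M_n$ be a covering with $V$ irreducible. Let a finite group $G$ act on $V$ so that $p$ is equivariant with respect to a homomorphism $G\to S_n$. Then $V/G\succ M_n$.
\end{sle}

\begin{proof}
The composition $V\to M_n\to M_n/S_n$ is a $G$-invariant covering. Apply Lemma \ref{trans} and Theorem \ref{unord}.
\end{proof}

\section{Belyi varieties}\label{appl}

\subsection{Quotients of products of curves}\label{quot}

In this subsection all the data are defined over $\Qb$. Let $C_1,\ldots,C_n$ be irreducible curves and $D$ be their disjoint union. An automorphism of $D$ induces an automorphism of $C_1\times\dots\times C_n$. The automorphisms obtained in this way are exactly those that preserve the product decomposition up to the order of the factors.

Let $G$ be a finite group of automorphisms of $D$, let $B\subset D$ be a finite $G$-invariant set, and let $f\colon D\to\Pb^1$ be a $G$-invariant morphism that is nonconstant on each component. Put
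$$
\Omega=\{(x_1,\ldots,x_n)\in C_1\times\dots\times C_n\mid x_i\notin B,\ f(x_i)\neq f(x_j)\text{ for }i\neq j\}.
$$

\begin{te}\label{omega}
We have $\Omega/G\succ M_n$. Consequently, every irreducible covering of $\Omega/G$ is a Belyi variety.
\end{te}

\begin{proof}
Apply Proposition \ref{belyi} to the union of $f(B)$ with the set of critical values of $f$, and put $h=\beta\circ f$. The morphism $h$ is $G$-invariant, it is unramified over $\Cb\smallsetminus\{0,1\}$, and $h(B)\subset\{0,1,\infty\}$. Let $V$ be the preimage of $M_n$ under the mapping
$$
(x_1,\ldots,x_n)\mapsto(h(x_1),\ldots,h(x_n)).
$$
Then $V\to M_n$ is a covering. It is equivariant for the homomorphism $G\to S_n$ given by the action on the components of $D$. The equality $f(x_i)=f(x_j)$ implies $h(x_i)=h(x_j)$, so $V$ is an open $G$-invariant subset of $\Omega$. In particular, $V$ is irreducible. Corollary \ref{crit} gives the first statement, and the second follows from Lemma \ref{trans}(i).
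\end{proof}

A suitable $f$ always exists: take a nonconstant rational function on each component of $D/G$. This proves part (i) of Theorem \ref{main}.

\subsection{Abelian varieties}

Let $C_1,\ldots,C_k$ be curves over $\Qb$ of genera $g_1,\ldots,g_k\geqslant1$, let $J$ be the product of their Jacobians, and let $A$ be isogenous to $J$. Put $n=g_1+\dots+g_k$ and
$$
Z=\Sym^{g_1}C_1\times\dots\times\Sym^{g_k}C_k .
$$
This is a quotient of the kind considered in Subsection \ref{quot}, so $Z\succ M_n$. By Jacobi's inversion theorem, the Abel--Jacobi morphism $Z\to J$ is birational.

Choose an isogeny $A\to J$. It is a covering, and hence so is $Z'=Z\times_JA\to Z$. Every component of $Z'$ dominates $Z$, while over a dense open subset of $J$ the variety $Z'$ coincides with $A$. Therefore $Z'$ is irreducible and birational to $A$. Since $Z'\succ Z\succ M_n$, the variety $A$ is a Belyi variety.

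Every abelian variety over $\Qb$ is isogenous over $\Qb$ to a principally polarized one. By \cite{OU}, a principally polarized abelian variety of dimension at most three over an algebraically closed field is a product of Jacobians. This proves part (ii) of Theorem \ref{main}.

\begin{sle}
Let $A$ be the Jacobian of a complex curve or a complex abelian variety of dimension at most three. Then $A$ can be defined over $\Qb$ if and only if it is birational to a covering of $M_{0,\dim A+3}$.
\end{sle}

\begin{proof}
Let $A$ be defined over $\Qb$. If $\dim A\leqslant3$, we use Theorem \ref{main}(ii) directly. If $A$ is the Jacobian of $C$, its principal polarization is defined over $\Qb$, because the N\'eron--Severi group does not change under an extension of algebraically closed fields. By Torelli's theorem $C$ is defined over $\Qb$, and Theorem \ref{main}(ii) applies again.

Conversely, every covering of $M_n$ is defined over $\Qb$, since in characteristic zero the \'etale fundamental group does not change under such extensions \cite[Exp.~XIII]{SGA}. If $A$ is birational to this covering, then $A$ is the Albanese variety of its smooth projective model over $\Qb$.
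\end{proof}

\subsection{Products and symmetric powers}

Let $V\to M_n$ and $V'\to M_{n'}$ be irreducible coverings. Since $M_{n+n'}$ is an open subset of $M_n\times M_{n'}$, we have $V\times V'\succ M_{n+n'}$.

Next, let $W\subset V^k$ be the preimage of the open set $M_{nk}\subset(M_n)^k$. It is invariant under the permutations of the $k$ factors. The covering $W\to M_{nk}$ is equivariant for the homomorphism $S_k\to S_{nk}$ that permutes blocks of $n$ coordinates. By Corollary \ref{crit}, $W/S_k\succ M_{nk}$. As $W/S_k$ is open in $\Sym^kV$, this proves part (iii) and completes the proof of Theorem \ref{main}.

\subsection{Hilbert schemes of surfaces}

\begin{pr}[cf. \cite{Br}]\label{ell}
A surface $X$ with a fibration $X\to C$ into curves of genus one, defined over $\Qb$, is a Belyi variety.
\end{pr}

\begin{proof}
Let $\delta$ be a divisor of degree $m>0$ on the generic fiber. The mapping $p\mapsto[mp-\delta]$ is a covering of the Jacobian of this fiber. Write the Jacobian as $y^2=x^3+ax+b$ with $a,b\in\Qb(C)$. Then, for a suitable open set $C'\subset C$, an open subset of $X$ is a covering of
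$$
\{(s,x)\in C'\times\Cb\mid x^3+a(s)x+b(s)\neq0\}.
$$
If $a=0$, the removed curve is $b(s)=-x^3$. If $b=0$, it is the union of $x=0$ and $a(s)=-x^2$. Otherwise, shrink $C'$ so that $a$ and $b$ are invertible, and put $u=ax/b$. The removed curve takes the form
$$
\frac{a(s)^3}{b(s)^2}=-\frac{u^3}{u+1}.
$$
So in all cases an open subset of $X$ covers the complement in $C\times\Pb^1$ of finitely many fibers of the two projections and of a curve $\varphi(s)=\psi(u)$, with $\psi$ nonconstant. If $\varphi$ is constant, that curve is itself a union of fibers, and we remove in addition such a curve with an arbitrary nonconstant $\varphi$. Now apply Theorem \ref{omega} with trivial $G$ and with $f$ equal to $\varphi$ on $C$ and to $\psi$ on $\Pb^1$.
\end{proof}

\begin{sle}
Let $X$ be a smooth projective surface over $\Qb$ that is neither of general type nor birational to a K3 surface without genus one fibrations. Then for every $k\geqslant1$ the Hilbert scheme of $k$ points on $X$ is birational to a covering of $M_{0,2k+3}$.
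\end{sle}

\begin{proof}
By the Enriques classification over $\Qb$, the surface $X$ is birational to a product $C\times\Pb^1$, to an abelian surface, or to a surface with a genus one fibration. So it is a Belyi variety by Theorem \ref{main} and Proposition \ref{ell}. The Hilbert scheme is birational to $\Sym^kX$, and Theorem \ref{main}(iii) applies.
\end{proof}

\begin{za}
For an arbitrary abelian variety $A$ over $\Qb$ of dimension $n$, a curve $C$ generating $A$ gives a generically finite mapping $\Sym^nC\to A$. Thus $A$ is dominated by a Belyi variety of the same dimension. We do not know whether the property descends along such mappings, which is why Theorem \ref{main}(ii) does not cover all abelian varieties.
\end{za}

\end{document}
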